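# The relative clique number of planar (n,m)-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let p = 2n+m ≥ 2. Bandopadhyay, Sen and Taruni proved that a planar (n,m)-complete graph has at most 3p²+p+1 vertices. We prove the same sharp bound for relative cliques, whose connecting paths may use vertices outside the clique. In particular, the oriented relative clique number of planar graphs is 15, which answers a problem of Sopena. We also prove a stability theorem and, for p ≥ 3, describe all extremal cliques.

## 1. Introduction

An *(n,m)-graph* is a simple graph with n types of arcs and m types of edges. Seen from a vertex w, each neighbour v has one of p = 2n+m adjacency types. We call this type the *label* ℓ_w(v). A path uwv is *special* if ℓ_w(u) ≠ ℓ_w(v).

A vertex set R is a *relative clique* if no homomorphism identifies two of its vertices. Equivalently, any two vertices of R are adjacent or joined by a special path [2]. It is an *absolute clique* if these paths can be chosen inside R. An (n,m)-complete graph is one whose whole vertex set is a clique. Let ω_a ≤ ω_r be the largest sizes of absolute and relative cliques in planar (n,m)-graphs. Throughout, p ≥ 2.

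### Previous results

Bensmail, Duffy and Sen [2] proved ω_a ≥ 3p²+p+1 with the following construction. Take a vertex x and, for each label α, a neighbour w_α with label α at x. For each pair (α,β), add a special path whose three vertices have label α at x and label β at w_α. We call any such graph *standard*. It is (n,m)-complete, and it is planar because deleting x leaves an outerplanar graph.

Nandy, Sen and Sopena [9] proved ω_a = 15 for oriented graphs, the case (n,m) = (1,0). Bandopadhyay, Sen and Taruni [1] proved ω_a = 3p²+p+1 in general.

The known upper bounds for relative cliques are much weaker. Chakraborty, Das, Nandi, Roy and Sen [3] gave a bound of roughly 42p². For oriented graphs, Das, Prabhu and Sen [5] proved 15 ≤ ω_r ≤ 32. Determining this value is an open problem in Sopena's survey [10]. Its triangle-free analogue was solved in [6].

### New results

**Theorem.** *Let R be a relative clique in a planar (n,m)-graph G, where p = 2n+m ≥ 2.*

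1. *|R| ≤ 3p²+p+1. Hence ω_r = 3p²+p+1.*
2. *If R is not contained in the closed neighbourhood of any vertex, then |R| ≤ 3p²+3.*
3. *If p ≥ 3 and |R| = 3p²+p+1, then G[R] has a standard spanning subgraph. In particular, R is an absolute clique.*

Part 1 contains the main theorem of [1] as the case R = V(G). It gives ω_r = 15 for oriented graphs and for 2-edge-coloured graphs.

Part 2 is within one of best possible. Take nonadjacent vertices x and w. For each (α,β), add a special path whose three vertices have label α at x and β at w. This gives a planar absolute clique with 3p²+2 vertices and no dominating vertex.

The proof is self-contained and does not use the upper bounds above. Several ideas in it have earlier sources. Fundamental cycles of breadth-first trees come from Lipton and Tarjan [8], and Hell and Seyffarth [7] applied such separators to planar graphs of diameter two. Our "triads" are the configurations in Wegner's examples for colouring squares of planar graphs; Cranston [4] proved a related structure theorem for large degrees. The bound of three on a block in Lemma 4 corresponds to an observation in [1]. Deleting the edges with both ends outside R is a reduction used in [3].

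## 2. Preliminaries

Graphs are drawn on the sphere, and R is a relative clique of G. The upper bounds hold for arbitrary maps ℓ_w : N(w) → {1,…,p}.

Write u ~ v for adjacency. We say that u *reaches* v if their distance is at most 2, and that it does so *via* w if uwv is a path. A set D *dominates* S if S ⊆ N[D]. The *defect* of R is

μ = min { |R ∖ N[v]| : v ∈ V(G) }.

A *triad* is a set of three vertices of G such that every other vertex of R is adjacent to at least two of them. The *group* of a pair in the triad consists of those other vertices of R that are adjacent to exactly that pair. The triad is *proper* if all three groups have size at least 2.

If μ ≥ 4, every triad {x,y,z} is proper, because R ∖ N[z] is contained in the union of {x,y} and the group of xy.

We use three elementary facts about plane graphs.

**(P1)** At most two vertices are adjacent to three given vertices. If the three lie on a cycle, each open side of the cycle contains at most one such vertex.

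**(P2)** Let c₁,…,c_k, with k ≥ 4, be common neighbours of x and w in cyclic order. The paths xc_iw cut the sphere into k open *sectors*. The following hold in G − {x,w}.

- A vertex in the sector between c_i and c_{i+1} reaches no c_j other than c_{i−1}, c_i, c_{i+1}, c_{i+2}. It can reach c_{i−1} only via c_i, and c_{i+2} only via c_{i+1}.
- If c_i reaches c_j, their cyclic distance is at most 2. If it equals 2, the path goes via a c_l between them.

In particular, two vertices with five common neighbours in R dominate R.

**(P3)** Let C be a cycle. The *trace* of v ∈ R ∖ V(C) is N(v) ∩ V(C). Traces from opposite sides of C intersect. A *crosscut* through v is a path cvc′ with both ends on C.

Let L and L′ be disjoint subpaths of C. The vertices of R on one side that have neighbours in both L and L′ can be ordered v₁,…,v_k so that every L–L′ crosscut through v_j separates the earlier vertices from the later ones within that side. To see this, contract L and L′.

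If k ≥ 4, a path of length at most 2 from v₁ to v_k meets the crosscuts through all of v₂,…,v_{k−1}. Its middle vertex therefore lies on C and is adjacent to every v_j.

Disjoint traces on one side cannot interleave, so they lie in disjoint subpaths of C. Consequently, *if one side has two disjoint traces and the other side contains at least four vertices of R, then those vertices have a common neighbour on C.*

**Lemma 1.** *Let H be drawn in a disc with a₁,…,a_s,b₁,…,b_t in this order on the boundary, where s,t ≥ 4. If every a_i reaches every b_j, then one vertex of H dominates all these vertices.*

*Proof.* Call a_i *inner* if 1 < i < s, and similarly for b_j.

Suppose a₁ ~ a_s. Each inner a_i reaches each b_j via a₁ or a_s. Two inner vertices a_i cannot both be adjacent to both a₁ and a_s. By symmetry, assume some inner a_i is not adjacent to a_s. Then a₁ is adjacent to every b_j. The edge a₁b₁ excludes the edge a_sb_t, so every inner a_i reaches b_t via a₁. Thus a₁ is the required vertex. The case b₁ ~ b_t is symmetric.

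Otherwise, take paths of length at most 2 from a₁ to b₁ and from a_s to b_t. They must meet, and they can only meet in a common middle vertex z. Let a_i and b_j be inner vertices different from z; such vertices exist on both sides. A path of length at most 2 between them meets both a₁za_s and b₁zb_t, so its middle vertex is z. Hence z is the required vertex. ∎

**Lemma 2.** *Suppose {x,w} dominates R, and both*

A = R ∖ (N[w] ∪ {x}) *and* B = R ∖ (N[x] ∪ {w})

*have size at least 4. If x ~ w, or if x and w have four common neighbours, then R has a triad.*

*Proof.* Let H be the union of all A–B paths of length at most 2. It avoids x and w. We find an arc from x to w whose interior avoids H, the edges from x to A, and the edges from w to B.

If x ~ w, use that edge. Otherwise, consider the sectors of four common neighbours. A vertex of A and a vertex of B cannot lie in opposite sectors. So if all four sectors meet A ∪ B, then A occupies one opposite pair and B the other. Each vertex of A is then adjacent to x and to both common neighbours bounding its sector. This gives |A| ≤ 2 by (P1), a contradiction. Hence some sector misses A ∪ B. It also misses H, and we draw the arc there.

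Cut the sphere along the tree formed by the arc, the edges from x to A, and the edges from w to B. Lemma 1 gives a vertex z of H dominating A ∪ B. Then {x,w,z} is a triad. ∎

## 3. Label classes

Fix a vertex x, and put X = R ∩ N(x) and Y = R ∖ N[x]. The map ℓ_x divides X into p *classes*. If K is a class, every vertex of K reaches every vertex of K ∪ Y in G − x.

**Lemma 3.** *If a class K has at least six vertices, then one of the following holds.*

- (a) *Some vertex w ≠ x dominates K ∪ Y.*
- (b) *K is the vertex set of a 6-cycle separating x from Y. If X ≠ K, some vertex of K dominates Y.*

*Proof.* Choose six vertices of K and name them 1,…,6 in their order around x. Paths in G − x whose ends interleave in this order must meet.

If some w ≠ x dominates the six vertices, then at least five of them are common neighbours of x and w, and (P2) gives (a). Assume there is no such w.

No two opposite vertices are adjacent. Indeed, suppose 1 ~ 4. The edges 13 and 24 cannot both exist, so assume 2 ≁ 4. Then 2 reaches 5 and 6 via 1. Hence 4 ≁ 6, and 3 reaches 6 via 1. Now 1 dominates all six vertices, a contradiction.

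Some two vertices at cyclic distance 2 are adjacent. Otherwise, the three paths joining opposite pairs have their middle vertices outside the six. These middle vertices must coincide, again a contradiction.

Assume 1 ~ 3. Then 2 reaches 4 via 3, reaches 6 via 1, and reaches 5 via 1 or 3. By symmetry, assume 1 ~ 5. Then 6 reaches 4 via 5. Thus 123456 is a cycle with chords 13 and 15.

The side of this cycle containing x is divided into the six triangles x,i,i+1. The vertices 2, 4, 6 are pairwise nonadjacent, so no pair {i,i+1} dominates the cycle. Hence none of these triangles contains a vertex of K ∪ Y in its interior. It follows that |K| = 6 and the cycle separates x from Y.

Now suppose u ∈ X ∖ K and that 1 does not dominate Y. A vertex of Y inside the triangle 123 is adjacent to 1 and 3, since it reaches 6 and 4. Likewise, one inside 156 is adjacent to 1 and 5. So a vertex y₀ ∈ Y with y₀ ≁ 1 lies inside 1345. It reaches 2 via 3 and 6 via 5.

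The vertex u lies in a triangle x,i,i+1, so {i,i+1} dominates Y. Since y₀ is not adjacent to 1, 2 or 6, we may assume by symmetry that this pair is {2,3} or {3,4}. A vertex of Y adjacent to 2 lies inside 123, so it is adjacent to 3. A vertex y ∈ Y adjacent to 4 but not to 3 would reach 2 via 1, and then 1y4 would cross 3y₀5. Therefore 3 dominates Y. ∎

**Lemma 4.** *Suppose w ≠ x has at least 3p neighbours in a class K. Put K′ = K ∩ N(w), ordered cyclically around x. Then w dominates Y, |K′| = 3p, and ℓ_w divides K′ into p blocks of size 3.*

*For each y ∈ Y ∖ {w}, the block with label ℓ_w(y) consists of consecutive vertices e_y, z_y, e′_y. They can be named so that y ~ z_y, and we_yz_y is a triangle separating y from x.*

*Proof.* By (P2), w dominates Y. Vertices of one block reach each other in G − {x,w}, so their pairwise cyclic distances are at most 2. Since |K′| ≥ 6, a block has at most three vertices. Hence all p blocks have exactly three.

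Let y lie in the sector between consecutive vertices c_i and c_{i+1} of K′. In G − {x,w}, it reaches the whole block with label ℓ_w(y). This block therefore lies in {c_{i−1},c_i,c_{i+1},c_{i+2}}, and it cannot contain both c_{i−1} and c_{i+2}.

By symmetry, the block is (e_y,z_y,e′_y) = (c_i,c_{i+1},c_{i+2}). Both y and e_y reach e′_y via z_y. The edge e_yz_y divides the sector into two triangles, and y lies in the one incident with w. ∎

Lemmas 3 and 4 give the following.

**Corollary 5.** *Every class has at most 3p+1 vertices. A class of that size contains a vertex adjacent to its other 3p vertices.*

## 4. Cliques with a proper triad

**Lemma 6.** *If R has a proper triad, then |R| ≤ 3p²+3.*

*Proof.* Let the triad be {x,y,z}, and put R′ = R ∖ {x,y,z}. Let P, Q, S be the groups of xy, xz, yz. Let T be the set of vertices of R′ adjacent to all three. We show |R′| ≤ 3p².

The edges between the triad and P ∪ Q ∪ S form a subdivision of a triangle with parallel edges. Its faces are two hexagons and the quadrilaterals between consecutive members of a group. Each vertex of T lies in a hexagon, with at most one in each.

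Define an auxiliary graph Θ on R′. Each group forms a path in its natural order. At each hexagon, join the three path ends to the vertex of T in that hexagon if there is one, and to each other otherwise.

Thus Θ joins the vertices of R′ that share a face of the bipartite graph between the triad and R′. Call two vertices *far* if their distance in Θ is at least 3. Far vertices cannot reach each other in G − {x,y,z}. They therefore have different labels at some common neighbour in the triad.

**Case 1: some group, say S, has size 2.** The set P ∪ Q ∪ T induces a cycle of Θ, in its order around x. Vertices at distance at least 3 on this cycle are far.

Suppose a set K′ of 3p vertices of this cycle has a single label at x. Among any six of them, the three opposite pairs are joined via y or z. These three paths meet pairwise, so they have the same middle vertex. Hence K′ does not meet both P and Q. Assume K′ ⊆ P ∪ T.

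By Lemma 4 with w = y, a vertex s ∈ S is separated from x by a triangle with vertices in K′ ∪ {y}. But for q ∈ Q, the path szqx avoids this triangle. This contradiction gives |R′| ≤ p(3p−1)+2 ≤ 3p².

In the remaining cases, every group has size at least 3. Vertices at distance at least 3 along one group are then far. So at most three vertices of a group have the same pair of labels at its two triad vertices.

**Case 2: p ≥ 3.** Delete three vertices at each hexagon. If it contains a vertex of T, delete that vertex and two path ends. Otherwise delete all three path ends.

The remaining groups P′, Q′, S′ are nonempty, and vertices in different groups are far. So the two groups at any triad vertex use disjoint sets of labels there.

Suppose P′ uses a labels at x, S′ uses b labels at y, and Q′ uses c labels at z. Then 1 ≤ a,b,c ≤ p−1, and

|R′| ≤ 6 + 3[a(p−b) + b(p−c) + c(p−a)].

The bracket is affine in each variable. At the corners of [1,p−1]³, its values are 3(p−1) and p²−p+1, and the latter is the larger. Thus |R′| ≤ 3p²−3p+9 ≤ 3p².

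**Case 3: p = 2.** Inner vertices of different paths are far. At each triad vertex, the inner vertices of one group therefore all have one label, and those of the other group have the other label. So all inner vertices of a group have the same pair of labels. Call a path end *deviant* if its pair differs from this one. Each group has at most three non-deviant vertices.

Suppose an end of P deviates at x. It then agrees at x with every inner vertex of Q, so it is far from none of them. This forces |Q| = 3, and there is no vertex of T at that end. The same holds for every group and each of its two triad vertices.

- If all groups have size 3, then |R′| ≤ 11.
- If the largest group has size 4, there is a deviant end. So |R′| ≤ 4+4+3+1 = 12.
- Otherwise some group, say P, has size 5. Both its ends are deviant, so T is empty. The two ends are far, so their label pairs differ. Deviations therefore occur at both x and y. Hence |Q| = |S| = 3 and |R′| = 11. ∎

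## 5. Cliques of small defect

**Lemma 7.** *If 1 ≤ μ ≤ 4, then |R| ≤ 3p²+3.*

*Proof.* Suppose |R| ≥ 3p²+4. By Lemma 6, there is no proper triad. Choose x with |Y| = μ, in the notation of Section 3. Then

|X| ≥ 3p²+3−μ.  (1)

If μ = 1, two classes K₁ and K₂ have size 3p+1. By Corollary 5 and Lemma 4, the vertex of Y is separated from x by a triangle with vertices in K₁. It also has a neighbour in K₂, which is impossible. So μ ≥ 2.

**Claim.** *No vertex w ∈ X has 3p neighbours in one class. If μ ≥ 3, no vertex w ≠ x does.*

Suppose w does, and use the notation of Lemma 4. Put A = R ∖ (N[w] ∪ {x}) and B = Y ∖ {w}. In either case of the claim, the definition of μ gives |A|,|B| ≥ 2.

Since w dominates Y, every a ∈ A is adjacent to x. Hence a reaches each y ∈ B via e_y or z_y. Also, the neighbours of a in K′ are among the two consecutive vertices bounding its sector.

Suppose y,y′ ∈ B have different blocks. The middle vertex of a block is consecutive only with vertices of that block. So every a ∈ A is adjacent to e_y, e_{y′} and x, and lies in the sector between e_y and e_{y′}. This contradicts (P1). Hence all vertices of B have the same block. They are all adjacent to its middle vertex z.

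Suppose some a ∈ A is not adjacent to z. Then a ~ e_y ~ y for every y ∈ B. The two ends of the block are not consecutive, so e_y is the same vertex e for all y. Two vertices inside the triangle wez are then adjacent to all its corners, contradicting (P1).

Thus z dominates A ∪ B, and {x,w,z} is a triad. Its three groups contain A, B and the other p−1 blocks, respectively. So it is proper, a contradiction. This proves the claim.

By the claim and Corollary 5, every class has size at most 3p. Hence μ ≥ 3 by (1). Also by (1), some class has size exactly 3p, and X is not a single class.

By Lemma 3 and the claim, each class K of size 3p contains a vertex w_K dominating Y. In case (a) of that lemma, w_K also dominates K.

If μ = 4, apply Lemma 2 to the adjacent vertices x and w_K. It gives a triad, which is proper because μ ≥ 4. This is a contradiction.

If μ = 3, all p classes have size 3p. Each class has a vertex adjacent to all three vertices of Y, so p = 2 by (P1). Neither class separates x from Y, so both satisfy Lemma 3(a).

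Hence {x,w_{K₁},w_{K₂}} is a triad. One group contains Y. By (P1), each of the other groups contains at least three of the five vertices of the corresponding set K_i ∖ {w_{K_i}}. The triad is proper, again a contradiction. ∎

## 6. Cliques of large defect

This section uses only the fact that the vertices of R pairwise reach each other.

Vertices outside R are called *helpers*. We call G *normal* if its helpers are pairwise nonadjacent and, after adding parallel edges, it can be drawn as a connected plane multigraph Ĝ such that:

- every face has length at most 3;
- the neighbours of each helper h form a cycle of length at least 2, its *rim*, one side of which contains only h and its edges.

**Proposition 8.** *If G is normal, |R| ≥ 16 and μ ≥ 5, then R has a triad.*

Suppose there is no triad. Lemma 2 and (P2) give:

**(D)** *No dominating pair of R is adjacent or has four common neighbours. No two vertices have five common neighbours in R.*

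Steps 1–3 hold in every plane drawing of G.

### Step 1. A cycle of length l ∈ {3,4} has a side with at most l−2 vertices of R

Suppose a triangle has at least two vertices of R on each side. None of its edges dominates R, so each of its three corners occurs as a singleton trace. These traces are disjoint, so they occur on the same side. Every vertex of R on the other side is adjacent to all three corners, contrary to (P1).

Suppose a cycle 1234 has at least three vertices of R on each side. By (D), there are traces contained in {1,2} and in {3,4}, necessarily on the same side. The same holds for {2,3} and {4,1}.

If these two pairs occur on different sides, then each side has two disjoint traces. By (P3), each side has at most three vertices of R. This gives |R| ≤ 10.

If they occur on the same side, every trace on the other side contains {1,3} or {2,4}. By planarity, all these traces contain the same pair, say {1,3}. The middle one of three such vertices has trace exactly {1,3}. Hence {1,3} dominates R and has at least five common neighbours, contrary to (D).

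### Step 2. No two vertices have four common neighbours in R

Suppose u and v have common neighbours c₁,…,c₄ ∈ R, in cyclic order. By (D), some t ∈ R is not dominated by {u,v}. Assume t lies in the sector between c₄ and c₁. By (P2), t is adjacent to both. The path c₁tc₄ divides this sector into quadrilaterals F_u and F_v, incident with u and v respectively.

Each of the other three sectors has at least three vertices of R outside its closure. By Step 1, it contains at most two.

Suppose F_u contains at least three vertices of R. By Step 1, the only vertices of R outside its closure are c₂ and c₃. So R ∖ N[u] ⊆ F_u ∪ {t}. By (P2), all these vertices are adjacent to c₁ and c₄. There are at least five of them, contrary to (D).

Thus F_u contains at most two vertices of R, and so does F_v. The two sides of uc₁vc₃ now contain at most 5 and 8 vertices of R. One side contains at most 2, by Step 1. Hence |R| ≤ 4+2+8 = 14, a contradiction.

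### Step 3. A 5-cycle has a side with at most three vertices of R

Suppose C = 01234 has at least four vertices of R on each side. By Step 1, a triangle drawn in one closed side encloses at most one vertex of R, and a 4-cycle encloses at most two.

**(i) No vertex of C dominates the vertices of R on one side.**

Suppose 0 dominates the set S = {o₁,…,o_k} of vertices of R on one side. Order S around 0 from the edge 01 to the edge 04. The enclosure bounds give

- o_j ~ 1 implies j ≤ 2, and o_j ~ 2 implies j ≤ 3;
- o_j ~ 4 implies j ≥ k−1, and o_j ~ 3 implies j ≥ k−2.

Divide the vertices of R on the other side into the set U of neighbours of 0 and the remaining vertices y₁,…,y_q. Since μ ≥ 5, we have q ≥ 3.

Each y_i reaches o₁ and o_k, so it has neighbours in both {1,2} and {3,4}. Order the y_i as in (P3), starting from the end containing 0. The set U lies on the same side as 0 of all their crosscuts.

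First suppose y₁ has trace {1,4}. Then {1,4} dominates S, so k = 4. Let y_j be the last vertex adjacent to both 1 and 4. The cycle 01y_j4 gives |U|+j ≤ 3. If j < q, a crosscut through y_{j+1} cuts off a cycle of length at most 4 enclosing all later y_i. So q−j ≤ 3. Hence |R| ≤ 5+4+6 = 15.

Otherwise, assume by symmetry that y₁ ~ 2. Then y₁ ≁ 3, since the triangle y₁23 would enclose y₂ and y₃. So y₁ ~ 4, and the cycle y₁234 gives q = 3. The trace of y₃ lies in {2,3,4}.

A vertex of U reaches y₃ across the crosscuts through y₁ and y₂, so it is adjacent to 2 or 4. A vertex of S adjacent to neither 2 nor 4 reaches y₁ via 1 and y₃ via 3. By (P1), there is at most one such vertex.

Applying Step 2 to the pairs {0,2} and {0,4} gives |S|+|U| ≤ 3+3+1. Hence |R| ≤ 5+3+7 = 15. Both cases are impossible, which proves (i).

**(ii) The traces yield a triad.**

By (i) and (P3), any two traces intersect. Also, every trace has size at least 2, since a singleton trace would dominate the opposite side.

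Fix one side. It has a trace of size exactly 2. Otherwise, take four of its vertices of R, the five vertices of C, and a new vertex on the other side joined to all of C. This gives a planar bipartite graph with 10 vertices and at least 17 edges, which is impossible.

Let {a,b} be such a trace. By (i), this side also has a trace missing a and a trace missing b. They contain b and a respectively, and they share a third vertex c. We obtain crosscuts joining ab, bc and ac through three distinct vertices.

The vertices a,b,c divide C into three closed arcs. By planarity, the three chosen traces lie in the respective arcs. Hence **every trace, on either side, meets all three arcs.** Each trace on the fixed side lies in one arc or in {a,b,c}. It therefore contains two of a,b,c.

The vertices a,b,c are not consecutive. Suppose they were 4,0,1, and take the crosscut 1v4 on this side, with v ∈ R, that is farthest from 0. The cycle 01v4 would enclose all other vertices of R on this side, and there are at least three.

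So, after rotating the names, {a,b,c} = {0,2,3}. The arcs are 012, 23 and 340, and {2,3} is a trace.

The same argument on the other side gives a set {j,j+2,j+3} and a trace {j+2,j+3}, with indices modulo 5. The only edge of C meeting all of 012, 23 and 340 is 23. Hence j = 0.

Now every trace contains two of 0,2,3. The vertices 1 and 4 are also adjacent to two of them. So {0,2,3} is a triad, a contradiction. This completes Step 3.

### Step 4. A central face

We now work in Ĝ. Every cycle of length l ≤ 5 has a *small* side containing at most l−2 vertices of R. For l ≥ 3, delete surplus parallel edges and apply Steps 1 and 3. For l = 2, the two vertices of the cycle would otherwise dominate R, contrary to (D). The other, *large*, side contains at least 18−2l ≥ 8 vertices of R.

Fix r ∈ R, and let *depth* mean distance from r. Every vertex of depth greater than 2 is a helper whose rim vertices all have depth 2. Delete these helpers, and take a breadth-first spanning tree of the remaining multigraph, rooted at r. All its fundamental cycles have length at most 5.

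The duals of the non-tree edges form a tree on the faces. Direct each dual edge towards the large side of its fundamental cycle, and let the face F be a sink.

For each non-tree edge of F, its *pocket* is the open side of its fundamental cycle that does not contain F. The pockets are small and pairwise disjoint. Every vertex of R lies in a pocket or on a tree path from r to a vertex of F.

Suppose F has length at most 3. Then |R| ≤ 7+3·3 = 16, so equality holds. Thus F = b₁b₂b₃, and the tree paths ra_ib_i contain seven distinct vertices, all in R. Each pocket P_{ij} is bounded by ra_ib_ib_ja_j and contains exactly three vertices of R.

The only common neighbour of r and b_i is a_i. Indeed, suppose r and b₁ have another common neighbour a. By symmetry, a = a₂ or a ∈ P₁₂. The 5-cycle rab₁b₃a₃ separates P₁₃ ∪ {a₁} from P₂₃ ∪ {b₂}, contrary to Step 3.

It follows that each vertex of R in P_{ij} reaches the third vertex of F via b_i or b_j. It is therefore not adjacent to r.

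Hence a vertex of R in P₁₂ reaches a₃ via a₁ or a₂. Assume a₁ ~ a₃. This edge lies in P₁₃. The 4-cycle a₁b₁b₃a₃ then separates the three vertices of R in P₁₃ from those in P₁₂, contrary to Step 1.

So F is bounded by the rim of a deleted helper, and this rim has length at least 4.

### Step 5. The central face cannot be bounded by such a rim

Let h be the helper, and let W = {b₁,…,b_k} ⊆ R be its rim in cyclic order, with k ≥ 4. All rim vertices have depth 2, so every rim edge has a pocket.

**We may choose their parents freely.** Change the parent of one rim vertex to any other neighbour of depth 1. Only two pockets change. A vertex of R in either new pocket lies in one of the two old pockets, or is the old parent, or is r.

A new triangular pocket therefore contains at most 8 vertices of R. A new pentagonal pocket contains at most 7, since r is on its boundary. The corresponding large sides contain at least 12 and 8 vertices. So the new pockets are again small.

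Choose the parents so that the number s of distinct parents of rim vertices is as small as possible.

The rim has no chord bb′, since the triangle hbb′ would separate a rim vertex from r while having no vertex of depth 1. Similarly, if a parent a is adjacent to rim vertices b and b′, the cycle abhb′ shows:

**(I)** *All interior vertices of one of the two rim arcs from b to b′ are children of a.*

Thus the children of a in W form an interval of the rim, and so does N(a) ∩ W. Both have size at most 3, by Step 2 applied to a and h.

It follows that s ≥ 2, and there are s pentagonal pockets and k−s triangular pockets. Let Z be the set of vertices of R in the pockets. Then

|R| ≤ 1+s+k+|Z|.  (2)

Suppose z ∈ Z lies in the pocket of b_ib_{i+1}, and let a and a′ be the parents of b_i and b_{i+1}. The vertex z reaches all other rim vertices via a, a′, b_i or b_{i+1}. Therefore

W ⊆ N(a) ∪ N(a′) ∪ {b_{i−1},b_{i+2}}.  (3)

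If a = a′, this forces k = 4. So triangular pockets miss R unless k = 4.

**Case A: s = 2.** Here k ≤ 6. If k = 4, then |Z| ≤ 8. Otherwise |Z| ≤ 6. In both cases, (2) gives |R| ≤ 15.

**Case B: s ≥ 3 and Z ≠ ∅.** Consider any pentagonal pocket that meets R, with the notation of (3). By minimality of s, the pair {a,a′} does not dominate W. By symmetry, assume b_{i+2} is adjacent to neither. By (I), a′ ≁ b_{i−1}.

Now (3) gives k ≤ 5. If k = 5, then a is adjacent to b_{i−2}, b_{i−1} and b_i, so s = 3.

Every vertex of R in this pocket is adjacent to b_{i+1}, in order to reach b_{i+2}. It is also adjacent to a or b_i, in order to reach b_{i−1}.

Suppose there are three such vertices. Order them z₁,z₂,z₃ as in (P3), starting from the edge b_ib_{i+1}. A path of length at most 2 from z₁ to r must meet the crosscuts through both z₂ and z₃. Its middle vertex has depth 1, so it is a, and both crosscuts end at a. Then a and b_{i+1} have the four common neighbours b_i,z₁,z₂,z₃ in R, contrary to Step 2.

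So each pentagonal pocket contains at most two vertices of R. Since Z ≠ ∅, only three possibilities remain.

- If (k,s) = (4,3), then |Z| ≤ 7 and |R| ≤ 15.
- If (k,s) = (5,3), then |Z| ≤ 6 and |R| ≤ 15.
- If (k,s) = (4,4), minimality shows that no neighbour of r has two rim neighbours. Each z ∈ Z is then adjacent to both rim vertices of its pocket, so z ≁ r. The boundaries of opposite pockets share only r, so these pockets cannot both meet R. Hence |Z| ≤ 4 and |R| ≤ 13.

**Case C: Z = ∅.** Since |R ∖ N[h]| ≥ 5, at least four parents belong to R. List the parents cyclically as a₁,…,a_s, with intervals of children B₁,…,B_s.

Suppose a₁ ∈ R. Let b be the first vertex of B₂ and b′ the last vertex of B_s. The cycle ra₂bhb′a_s separates a₁ from B₃ ∪ … ∪ B_{s−1}. Each vertex of this union is therefore adjacent to a₂, b, b′ or a_s. By (I) and the absence of chords, it is the first vertex of B₃ or the last vertex of B_{s−1}. Thus

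|B₃| + … + |B_{s−1}| ≤ 2.

The corresponding inequality holds for every parent in R. Hence s ≤ 5. If s = 4, every B_j has size at most 2, so |R| ≤ 13. If s = 5, every B_j has size 1, so |R| ≤ 11.

Every case contradicts |R| ≥ 16. This proves Proposition 8. ∎

## 7. Proof of the Theorem

**Part 2.** Suppose μ ≥ 1 and |R| ≥ 3p²+4 ≥ 16. Delete all edges between helpers, and then all helpers of degree at most 1. The resulting graph is connected, R is still a relative clique, and μ has not decreased.

We make the graph normal by adding edges between vertices of R, allowing parallel edges.

First, for each helper h and each two consecutive edges ha and hb, draw an edge ab alongside ahb. This creates the rims.

Next, while some face has a boundary walk v₁v₂v₃v₄… of length at least 4, split it by an edge v₁v₃ or v₂v₄. One of these is not a loop. Indeed, if v₁ = v₃, a closed curve through that vertex and the face separates v₂ from v₄. Each split produces two shorter faces, so the process ends.

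Give new adjacencies arbitrary types. The set R remains a relative clique, and each added edge decreases μ by at most 1. By Lemma 7, μ never lies in {1,2,3,4}. Since it starts positive, it is at least 5 at the end.

Proposition 8 now gives a triad, which is proper. Lemma 6 gives |R| ≤ 3p²+3, a contradiction.

**Part 1.** If a vertex dominates R, Corollary 5 gives |R| ≤ 1+p(3p+1). Otherwise, Part 2 gives |R| ≤ 3p²+3 ≤ 3p²+p+1. The standard graphs attain the bound.

**Part 3.** Let p ≥ 3 and |R| = 3p²+p+1. By Part 2, some vertex x dominates R. By Corollary 5, x ∈ R and every class K_α has 3p+1 vertices. Each K_α contains a vertex w_α adjacent to its other 3p vertices.

By Lemma 4, the labels at w_α divide these 3p vertices into blocks of size 3. The vertices of a block are pairwise at cyclic distance at most 2. Since 3p ≥ 9, they are consecutive. By (P2), the two ends of a block are nonadjacent, and the special path joining them goes via its middle vertex. These paths, together with the edges from x and the w_α, form a standard spanning subgraph of G[R]. ∎
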